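# Tightness is at most exponential in depth for superatomic Boolean algebras

Claude

*Autonomous unpublished manuscript*

> ABSTRACT: We prove in ZFC that $\operatorname{tightness}(B)\le 2^{\operatorname{depth}(B)}$ for every infinite superatomic Boolean algebra $B$. The earlier bounds of Dow and Monk and of Shelah and Spinas required large cardinals. The new bound is attained at a proper class of cardinals in ZFC, and at every infinite cardinal in $L$. It follows from a $\Delta$-system theorem for superatomic algebras, whose exact range we determine.

Dow and Monk [DM, Theorem C] proved that a superatomic Boolean algebra whose tightness exceeds a Ramsey cardinal $\lambda$ has depth at least $\lambda$. Shelah and Spinas [SS] replaced Ramseyness by a partition property compatible with $V=L$, and needed only a free sequence of length $\lambda$. If $0^\sharp$ exists, their result applies in $L$ to every uncountable cardinal $\lambda$ of $V$. They left open whether a well-ordered chain of length $\lambda$ must then exist. The relation between the two invariants is the subject of Problem 45 in Monk's book [M1]. His survey [M2] records [SS] as a consistent solution and asks for one in ZFC.

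We identify a Boolean algebra $B$ with the algebra of clopen subsets of its Stone space. It is *superatomic* if this space is scattered, or equivalently if no nontrivial homomorphic image of $B$ is atomless (see [Ko, §17]). A *chain of length* $\kappa$ is a strictly increasing sequence $(c_\nu:\nu<\kappa)$ in $B$. A sequence $(a_\alpha:\alpha<\lambda)$ is *free* if
$$\bigcap_{\alpha\in\Gamma}-a_\alpha\cap\bigcap_{\beta\in\Gamma'}a_\beta\ne0$$
for all finite $\Gamma,\Gamma'\subseteq\lambda$ such that $\Gamma$ lies entirely below $\Gamma'$. The suprema of the cardinals occurring as lengths of chains and of free sequences are $\operatorname{depth}(B)$ and $\operatorname{tightness}(B)$, respectively. For infinite $B$ we always have $\omega\le\operatorname{depth}(B)\le\operatorname{tightness}(B)$.

We show that no large cardinal is needed to bound tightness in terms of depth, and that one exponential is enough.

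**Theorem 1.** *Let $B$ be an infinite superatomic Boolean algebra.*

*(a) $\operatorname{tightness}(B)\le 2^{\operatorname{depth}(B)}$.*

*(b) If $\kappa$ is regular and uncountable and $B$ has a free sequence of length $(2^{<\kappa})^+$, then $B$ has a chain of length $\kappa$.*

*(c) If $\lambda$ is weakly compact and $B$ has a free sequence of length $\lambda$, then $B$ has a chain of length $\lambda$.*

By (a), $\operatorname{tightness}(B)\ge\lambda$ implies $\operatorname{depth}(B)\ge\lambda$ for every strong limit cardinal $\lambda$. This contains [DM, Theorem C] and [SS, Theorem 1]. If $0^\sharp$ exists, every uncountable cardinal of $V$ is weakly compact in $L$, so (c) settles the attainment question of [SS].

The bound in (a) is optimal.

**Theorem 2.** *(a) For every singular strong limit cardinal $\mu$ of uncountable cofinality there is a superatomic algebra of depth $\mu$ and tightness $2^\mu$.*

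*(b) If $\lambda$ is regular and uncountable and $\square(\lambda)$ holds, then some superatomic algebra has a free sequence of length $\lambda$ but no chain of length $\lambda$.*

*(c) Let $\mu,\lambda$ be infinite cardinals with $\mu^{<\mu}=\mu$ and $\lambda^\mu=\lambda$. In a cofinality-preserving forcing extension, $2^\mu=\lambda$ and there is a superatomic algebra of depth $\mu$ and tightness $2^\mu$.*

In $L$, GCH holds, and $\square(\lambda)$ holds for every regular uncountable $\lambda$ that is not weakly compact [Je]. Theorems 1 and 2(b), together with the interval algebras of cardinals, therefore give the following.

**Corollary 3.** *Assume $V=L$. The pairs $(\operatorname{depth}(B),\operatorname{tightness}(B))$ for infinite superatomic $B$ are exactly the pairs $(\mu,\mu)$ and $(\mu,\mu^+)$ with $\mu$ infinite. For regular uncountable $\kappa$, the least cardinal $\lambda$ such that a free sequence of length $\lambda$ in a superatomic algebra guarantees a chain of length $\kappa$ is $\kappa$ if $\kappa$ is weakly compact, and $\kappa^+$ otherwise.*

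As we recall it, [DM] already contains examples in which tightness is the successor of depth, and we claim no priority for that phenomenon. We also leave one question of attainment open. For singular $\kappa$, Theorem 1 produces a chain of length $\kappa$ from a free sequence of length $(2^\kappa)^+$, and we do not know whether $(2^{<\kappa})^+$ suffices.

In place of the indiscernibles used in [SS], we press down along a chain of elementary submodels, as in the familiar proofs of the $\Delta$-system lemma. This leads to the following property.

**Definition 4.** A family $(d_\alpha:\alpha\in S)$ in $B$ is *point-finite* if each point of the Stone space lies in $d_\alpha$ for only finitely many $\alpha$. We write $\Delta(\lambda,\kappa)$ for the following statement:

> Whenever $B$ is superatomic and has no chain of length $\kappa$, and $(a_\alpha:\alpha<\lambda)$ is a sequence in $B$, there are $S\in[\lambda]^\lambda$ and $e\in B$ such that $(a_\alpha\mathbin{\triangle}e:\alpha\in S)$ is point-finite.

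Let $B$ be superatomic, with Stone space $K$. A nonzero $c\in B$ has points of maximal Cantor–Bendixson rank, and they form a finite set $\operatorname{top}(c)$. Let $\|c\|$ be the pair consisting of this rank and $|\operatorname{top}(c)|$. We order these pairs lexicographically. Then
$$0\ne c'\subseteq c\ \text{ and }\ \operatorname{top}(c)\not\subseteq c'\quad\Longrightarrow\quad\|c'\|<\|c\|.\tag{1}$$

Below, $\chi$ is a sufficiently large regular cardinal. If $B\in M\prec H(\chi)$ and $0\ne c\in B\cap M$, then $\operatorname{top}(c)\subseteq M$. The next lemma is known. It expresses the compactness of the elementary submodel topology on a compact scattered space (see [JK]).

**Lemma 5.** *Let $B\in M\prec H(\chi)$. For every $x\in K$ there is $x_M\in K\cap M$ that lies in the same members of $B\cap M$ as $x$. If $Y\in M$ is closed and $x\in Y$, then $x_M\in Y$.*

*Proof:* Choose $c\in B\cap M$ containing $x$ with $\|c\|$ minimal, and let $x_M\in\operatorname{top}(c)$. If $x\in d\in B\cap M$, then $\operatorname{top}(c)\subseteq c\cap d$ by (1), so $x_M\in d$. Applying this also to complements proves the first assertion. If $x_M\notin Y$, then by elementarity some $d\in B\cap M$ contains $x_M$ and misses $Y$. Hence $x\notin Y$. $\square$

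**Theorem 6.** *Let $\lambda$ be regular and let $\kappa$ be a cardinal with $\omega<\kappa\le\lambda$. Then $\Delta(\lambda,\kappa)$ holds if and only if one of the following holds:*

*(i) $\kappa<\lambda$, and $\mu^{<\kappa}<\lambda$ for all $\mu<\lambda$;*

*(ii) $\kappa=\lambda$, and $\lambda$ is weakly compact.*

**Corollary 7.** *Under (i) or (ii), every superatomic algebra with a free sequence of length $\lambda$ has a chain of length $\kappa$.*

*Proof of Corollary 7:* Otherwise apply $\Delta(\lambda,\kappa)$ to the free sequence $(a_\alpha:\alpha<\lambda)$, obtaining $S$ and $e$. Choose infinite $S',S''\subseteq S$ with $S'$ entirely below $S''$. By freeness and compactness, some point $x$ lies in no $a_\alpha$ with $\alpha\in S'$ and in every $a_\alpha$ with $\alpha\in S''$. If $x\in e$, then $x\in a_\alpha\mathbin{\triangle}e$ for all $\alpha\in S'$. If $x\notin e$, the same holds for all $\alpha\in S''$. Both contradict point-finiteness. $\square$

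*Proof of Theorem 1:* For regular $\kappa$ we have $(2^{<\kappa})^{<\kappa}=2^{<\kappa}$, so (i) holds with $\lambda=(2^{<\kappa})^+$. Thus (b) and (c) are instances of Corollary 7. For (a), apply (b) to $\kappa=\operatorname{depth}(B)^+$. $\square$

*Proof of Theorem 6, sufficiency:* Suppose first that (i) holds and $\kappa$ is singular. Then $\mu^\kappa\le(\mu^{<\kappa})^{\operatorname{cf}\kappa}<\lambda$ for all $\mu<\lambda$, so (i) holds for $\kappa^+$ too. Since $\Delta(\lambda,\kappa^+)$ implies $\Delta(\lambda,\kappa)$, we may assume that $\kappa$ is regular. Note that $\lambda\ge\omega_2$ in both cases.

Let $B$ and $(a_\alpha:\alpha<\lambda)$ be as in Definition 4. Passing to the subalgebra generated by the $a_\alpha$, we may write $B=\{b_\xi:\xi<\lambda\}$. Let $K$ be its Stone space.

Fix a continuous increasing sequence $(M_\delta:\delta<\lambda)$ of elementary submodels of $H(\chi)$ with $|M_\delta|<\lambda$ and $\delta\subseteq M_\delta$. Let $M_0$ contain $B$, $\kappa$, $\lambda$ and the sequences $(a_\alpha)$ and $(b_\xi)$. The set $C$ of limit ordinals $\delta<\lambda$ with $M_\delta\cap\lambda=\delta$ is a club. For $\delta\in C$ put
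$$B_\delta=B\cap M_\delta=\{b_\xi:\xi<\delta\}.$$

If an element of $M_\delta$ is chosen for each $\delta$ in a stationary subset of $C$, then the choice is constant on a stationary set, by Fodor's lemma and $|M_\gamma|<\lambda$. We refer to this as pressing down. Also, by elementarity,
$$c,d\in B_\delta\ \text{ and }\ c\cap M_\delta\subseteq d\quad\Longrightarrow\quad c\subseteq d.\tag{2}$$

**Claim 1.** *There is a stationary $S_0\subseteq C$ such that, for every $\delta\in S_0$, the algebra $B_\delta$ has no chain of length $\operatorname{cf}\delta$, and every subset of $B_\delta$ of size less than $\operatorname{cf}\delta$ belongs to $M_\delta$.*

*Proof of Claim 1:* In case (i), let $S_0=\{\delta\in C:\operatorname{cf}\delta=\kappa\}$.

In case (ii), let $R=\{(\xi,\zeta):b_\xi\subsetneq b_\zeta\}$. The absence of a chain of length $\lambda$ is a $\Pi^1_1$ statement about $(V_\lambda,\in,R)$. By $\Pi^1_1$-indescribability it reflects to stationarily many inaccessible $\delta\in C$. Let $S_0$ be the set of these.

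In either case, a subset of $B_\delta$ of size less than $\operatorname{cf}\delta$ is indexed by a member of $[\gamma]^{<\kappa}$ for some $\gamma<\delta$. The set $[\gamma]^{<\kappa}$ belongs to $M_\delta$ and has size less than $\lambda$. As $M_\delta\cap\lambda$ is an ordinal, it is included in $M_\delta$. $\square_{\text{Claim 1}}$

For $\delta\in S_0$, call $c\in B_\delta$ *$\delta$-tame* if there is $e\in B_\delta$ such that
$$a_\delta\cap c\cap M_\delta=e\cap M_\delta .$$
By (2), such an $e$ is unique and is included in $c$. We denote it by $e_\delta(c)$. Tameness is unchanged if $a_\delta$ is replaced by its complement.

**Claim 2.** *If $K$ is $\delta$-tame for stationarily many $\delta\in S_0$, then $S$ and $e$ as in Definition 4 exist.*

*Proof of Claim 2:* Pressing down, we get a stationary $S$ on which $e_\delta(K)$ has a constant value $e$. For $\delta\in S$, the set $d_\delta=a_\delta\mathbin{\triangle}e$ has no point in $M_\delta$.

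Suppose that $x\in d_{\delta_n}$ for all $n<\omega$, where $\delta_0<\delta_1<\cdots$ are in $S$. The model $M=\bigcup_nM_{\delta_n}$ contains every $d_{\delta_n}$, so $x_M\in d_{\delta_n}$ for all $n$. But $x_M\in M_{\delta_n}$ for some $n$, a contradiction. $\square_{\text{Claim 2}}$

We may therefore assume that $K$ fails to be $\delta$-tame for stationarily many $\delta\in S_0$, and we work towards a contradiction. For each such $\delta$, choose $b\in B_\delta$ that is not $\delta$-tame with $\|b\|$ minimal, and choose $q\in\operatorname{top}(b)$. Pressing down, we make $b$ and $q$ constant on a stationary set $S_1$. Shrinking $S_1$, and complementing all the $a_\alpha$ if necessary, we arrange that
$$q\notin a_\delta\quad\text{for all }\delta\in S_1.$$

Call $c\in B$ *small* if $c\subseteq b\setminus\{q\}$. By (1), for $\delta\in S_1$ every small member of $B_\delta$ is $\delta$-tame. Consider the ideal
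$$J_\delta=\{d\in B_\delta: d\subseteq b\text{ and }d\cap M_\delta\subseteq a_\delta\}$$
of $B_\delta$. Its members are small, since $q\in M_\delta\setminus a_\delta$. For small $c\in B_\delta$ we have, using (2),
$$e_\delta(c)\in J_\delta,\qquad\text{and}\qquad d\cap c\subseteq e_\delta(c)\ \text{ for all }d\in J_\delta.\tag{3}$$

Every $y\in a_\delta\cap b\cap M_\delta$ differs from $q$. So it lies in some small $c\in B_\delta$, and hence in $e_\delta(c)\in J_\delta$. It follows that a largest member of $J_\delta$ would witness that $b$ is $\delta$-tame. Thus $J_\delta$ has no largest member.

If every subset of $J_\delta$ of size less than $\operatorname{cf}\delta$ had an upper bound in $J_\delta$, we could now construct a chain of length $\operatorname{cf}\delta$ in $B_\delta$. By Claim 1, therefore, some $\mathcal D\subseteq J_\delta$ with $\mathcal D\in M_\delta$ has no upper bound in $J_\delta$. Pressing down once more, we may use the same $\mathcal D$ for all $\delta$ in a stationary set $S_2\subseteq S_1$. Put
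$$U=\bigcup\mathcal D,\qquad Y=\overline U\subseteq b.$$
Note that $Y\in M_\delta$ for all $\delta\in S_2$.

**Claim 3.** *We have $q\in Y$, and $(Y\cap M_\delta)\setminus\{q\}\subseteq a_\delta$ for all $\delta\in S_2$.*

*Proof of Claim 3:* Let $c\in B_\delta$ be small. By (3), $U\cap c\subseteq e_\delta(c)$. Since $c$ is open and $e_\delta(c)$ is closed, $Y\cap c\subseteq e_\delta(c)$.

If $q\notin Y$, then by compactness and elementarity we can choose such a $c$ including $Y$. Then $e_\delta(c)$ is an upper bound of $\mathcal D$ in $J_\delta$, which is impossible.

If $y\in Y\cap M_\delta$ and $y\ne q$, we can choose such a $c$ containing $y$. Then $y\in e_\delta(c)\cap M_\delta\subseteq a_\delta$. $\square_{\text{Claim 3}}$

**Claim 4.** *Let $\delta_0<\delta_1<\cdots$ be in $S_2$, and let $x\in Y\setminus\bigcup_na_{\delta_n}$. Then $x\notin U$, and $x\notin a_\gamma$ for all $\gamma\in S_2\cap\delta_0$.*

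*Proof of Claim 4:* Let $M=\bigcup_nM_{\delta_n}$. By Lemma 5, $x_M\in Y\setminus\bigcup_na_{\delta_n}$. As $x_M$ belongs to some $M_{\delta_n}$, Claim 3 gives $x_M=q$. The members of $\mathcal D$ and the sets $a_\gamma$, $\gamma\in S_2\cap\delta_0$, belong to $M$ and omit $q$. So they omit $x$. $\square_{\text{Claim 4}}$

In particular, each point of $U$ lies in $a_\delta$ for all but finitely many $\delta\in S_2$.

Since $\lambda\ge\omega_2$, we can choose $\delta_0<\delta_1<\cdots$ in $S_2$ with $S_2\cap\delta_0$ uncountable. For each $n$, the complement of $a_{\delta_0}\cup\dots\cup a_{\delta_n}$ is a neighbourhood of $q\in\overline U$. Pick
$$x_n\in U\setminus(a_{\delta_0}\cup\dots\cup a_{\delta_n}).$$
Only countably many $\gamma\in S_2$ have the property that some $x_n$ is outside $a_\gamma$. So there is $\gamma\in S_2\cap\delta_0$ such that $a_\gamma$ contains every $x_n$. Let $x$ be a cluster point of the sequence $(x_n)$. Then $x\in Y\cap a_\gamma$, and $x$ lies in no $a_{\delta_n}$. This contradicts Claim 4. $\square$

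All the examples that follow are shown to be superatomic by the same criterion.

**Lemma 8.** *Let $B\subseteq\mathcal P(X)$ be generated by $\{a_t:t\in T\}$. Let $(X_\nu)$ be a family of subsets of $X$, indexed by a well-ordered set, such that finitely many $X_\nu$ cover $X$. Suppose that for each $\nu$ there is an ordinal-valued function $r_\nu$ on $T$ with the following property: if $r_\nu(s)\le r_\nu(t)$, then $X_\nu\cap(a_s\setminus a_t)$ is covered by finitely many $X_{\nu'}$ with $\nu'<\nu$. Then $B$ is superatomic.*

*Proof:* Let $h$ be a homomorphism of $B$ onto a nontrivial algebra $B'$. By Sikorski's theorem it extends to a homomorphism $\bar h$ from $\mathcal P(X)$ into the completion of $B'$. Let $\nu$ be least with $\bar h(X_\nu)\ne0$, and choose a nonzero $c\in B'$ below $\bar h(X_\nu)$.

If $r_\nu(s)\le r_\nu(t)$, then $c\cap h(a_s)\le c\cap h(a_t)$. So $B'\restriction c$ is generated by a well-ordered set. The least nonzero member of this set, or $c$ if there is none, is an atom of $B'$. $\square$

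We shall also use the following observation.

$(*)$ *If an algebra generated by $G$ has a chain whose length is an infinite cardinal $\tau$, then it has such a chain in which every member is covered by finitely many elements of $G$.*

Indeed, for each element $c$, either $c$ or $-c$ is so covered. If $(c_\nu:\nu<\tau)$ is a chain and $-c_{\nu_0}$ is so covered, use $(c_\nu\setminus c_{\nu_0}:\nu_0\le\nu<\tau)$ instead.

*Proof of Theorem 6, necessity:* Let $T$ be a set of sequences closed under initial segments. For $t\in T$ let $\hat t$ be the set of initial segments of $t$, including $t$. Let $B_T\subseteq\mathcal P(T)$ be generated by the sets $\hat t$.

To see that $B_T$ is superatomic, list the sets $X_t=\hat t$ in a well-order with shorter sequences first, and put the set $T$ last. Let $r_t(s)=1$ if $s$ extends $t$, and $r_t(s)=0$ otherwise. At the last index use a constant function. Then Lemma 8 applies.

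Next let $\tau$ be regular and uncountable, and suppose that all linearly ordered subsets of $T$ have size less than $\tau$. We check that $B_T$ has no chain of length $\tau$. By $(*)$, it suffices to consider a chain $(c_\nu)$ whose members are covered by finitely many sets $\hat t$. The largest size of a set of pairwise incomparable nodes in $c_\nu$ is finite and nondecreasing in $\nu$, and hence bounded. Take a set $\{t_1,\dots,t_n\}$ of pairwise incomparable nodes of maximal size in $\bigcup_\nu c_\nu$. Every node of this union is comparable with some $t_i$, and those comparable with a given $t_i$ are linearly ordered. So the union has size less than $\tau$, which is impossible.

Finally, suppose that $(\hat t_\alpha\mathbin{\triangle}e:\alpha\in S)$ is point-finite and $|S|=\lambda$. Then for each $Q\subseteq T$ of size less than $\lambda$,
$$\hat t_\alpha\cap Q=e\cap Q\quad\text{for all but fewer than $\lambda$ many }\alpha\in S.\tag{4}$$

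Now assume that (i) and (ii) fail. Suppose first that $\mu^\sigma\ge\lambda$ for some $\mu<\lambda$ and $\sigma<\kappa$, and take $\sigma$ least. Then $\sigma$ is infinite and $Q={}^{<\sigma}\mu$ has size less than $\lambda$. Let $T={}^{\le\sigma}\mu$, and choose distinct $t_\alpha\in{}^\sigma\mu$ for $\alpha<\lambda$. The algebra $B_T$ has no chain of length $\sigma^+\le\kappa$. The sets $\hat t_\alpha\cap Q$ are distinct, so (4) fails for all $S$ and $e$.

In the remaining case, $\kappa=\lambda$ is inaccessible but not weakly compact. Let $T\subseteq{}^{<\lambda}\lambda$ be a $\lambda$-Aronszajn tree closed under initial segments, and choose $t_\alpha\in T$ of length $\alpha$. The algebra $B_T$ has no chain of length $\lambda$. Applying (4) to the sets $Q=T\cap{}^{<\xi}\lambda$, $\xi<\lambda$, would make $e$ a cofinal branch of $T$. So $\Delta(\lambda,\kappa)$ fails in both cases. $\square$

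We turn to Theorem 2. For an ordinal-valued function $g$, put
$$a_g=\{(i,\xi):i\in\operatorname{dom}g,\ \xi<g(i)\}.$$
Let $(g_\alpha:\alpha<\theta)$ be functions with a common domain, and regard the $a_{g_\alpha}$ as subsets of a set containing all the points $(i,g_\alpha(i))$.

$(**)$ *If for each finite $w\subseteq\theta$ there is $i$ such that $\alpha\mapsto g_\alpha(i)$ is strictly increasing on $w$, then $(a_{g_\alpha}:0<\alpha<\theta)$ is free.*

For $\Gamma$ below $\Gamma'$, take $i$ for $w=\{0\}\cup\Gamma\cup\Gamma'$. The required point is $(i,g_\alpha(i))$, where $\alpha=\max(\Gamma\cup\{0\})$.

*Proof of Theorem 2(a):* We use two results of Shelah.

The first is the pcf theorem (see [J, Chapter 24]). Let $A$ be an infinite set of regular cardinals with $2^{|A|}<\min A$. Then $|\operatorname{pcf}A|\le2^{|A|}$, and there are sets $A_\nu\subseteq A$, $\nu\in\operatorname{pcf}A$, with the following properties. Finitely many of them cover $A$. If $I_\nu$ is the ideal generated by $\{A_{\nu'}:\nu'<\nu\}$, then there is a sequence $(f^\nu_\gamma:\gamma<\nu)$ that is increasing and cofinal in $\prod A_\nu$ modulo $I_\nu$.

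The second is that $\operatorname{pp}(\mu)=2^\mu$ for our $\mu$ [S, Chapter II, 5.4, and Chapter VIII, §1]. That is, $2^\mu$ is the supremum of the cardinals $\operatorname{cf}(\prod A/D)$, where $A\subseteq\mu$ is a set of $\operatorname{cf}\mu$ regular cardinals and $D$ is an ultrafilter on $A$ containing no set bounded in $\mu$. Since $\mu$ is a strong limit, we may remove a bounded part of $A$ and assume $2^{|A|}<\min A$.

Fix such an $A$, and let $\sigma=|A|^+$. The following definition imitates Shelah's analysis of characteristic functions of elementary submodels. Call $g\in\prod A$ *good* if it is the pointwise supremum of a pointwise nondecreasing sequence $(g_i:i<\sigma)$ such that, for each $\nu\in\operatorname{pcf}A$, there is a strictly increasing sequence $(\gamma^\nu_i:i<\sigma)$ in $\nu$ with
$$g_i\restriction A_\nu\le f^\nu_{\gamma^\nu_i}\ \text{ modulo }I_\nu,\qquad f^\nu_{\gamma^\nu_i}\le g_{i+1}\restriction A_\nu\ \text{ pointwise}.$$
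Both $\sigma$ and $|\operatorname{pcf}A|$ are less than $\min A$. So such sequences can be built by recursion from any $g_0\in\prod A$, and the good functions are cofinal in $\prod A$. Fix witnesses for each good $g$, and let $r_\nu(g)=\sup_i\gamma_i^\nu$.

**Claim.** *If $g,g'$ are good and $r_\nu(g)\le r_\nu(g')$, then $W=\{\tau\in A_\nu:g(\tau)>g'(\tau)\}$ belongs to $I_\nu$.*

*Proof of the Claim:* As $|W|<\sigma$, there is $i$ with $g_i>g'$ everywhere on $W$. Let $(\zeta_j:j<\sigma)$ be the sequence in $\nu$ chosen for $g'$, and take $j$ with $\gamma^\nu_i\le\zeta_j$. On $A_\nu$, modulo $I_\nu$, we have
$$g_i\le f^\nu_{\gamma_i^\nu}\le f^\nu_{\zeta_j}\le g'.$$
Hence $W\in I_\nu$. $\square_{\text{Claim}}$

Let $X=\{(\tau,\xi):\tau\in A,\ \xi<\tau\}$, and let $B_A\subseteq\mathcal P(X)$ be generated by the sets $a_g$ with $g$ good. By the Claim, Lemma 8 applies with $X_\nu=\{(\tau,\xi)\in X:\tau\in A_\nu\}$. So $B_A$ is superatomic. For each ultrafilter $D$ on $A$ there is a $<_D$-increasing sequence of good functions of length $\operatorname{cf}(\prod A/D)$. By $(**)$, $B_A$ has a free sequence of that length.

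Let $B$ be the weak product of all the $B_A$. Its Stone space is the one-point compactification of the sum of their Stone spaces, so $B$ is superatomic. Its tightness is at least $2^\mu$.

If $B$ had a chain of length $\mu^+$, then by $(*)$ it would have one consisting of elements with finite support. The supports would be eventually constant, so the chain would consist of subsets of one set of size $\mu$. This is impossible, so $\operatorname{depth}(B)\le\mu$. As $\mu$ is a strong limit, Theorem 1(a) gives $\operatorname{depth}(B)=\mu$ and $\operatorname{tightness}(B)=2^\mu$. $\square$

*Proof of Theorem 2(b):* By $\square(\lambda)$ there are clubs $C_\beta\subseteq\beta$, for limit $\beta<\lambda$, with two properties. First, $C_\eta=C_\beta\cap\eta$ whenever $\eta<\beta$ is a limit point of $C_\beta$. Second, there is no *thread*, that is, no club $C\subseteq\lambda$ with $C_\eta=C\cap\eta$ for all limit points $\eta<\lambda$ of $C$. Put $C_{\beta+1}=\{\beta\}$.

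Define $f_\beta:\beta\to\omega$ recursively by
$$f_\beta(\xi)=\begin{cases}1&\text{if }\xi\in C_\beta,\\ 1+f_{\min(C_\beta\setminus\xi)}(\xi)&\text{otherwise.}\end{cases}$$
This is Todorcevic's function $\rho_2(\xi,\beta)$. The coherence and unboundedness arguments for it below follow [T].

For limit $\eta\le\beta$ there is $k(\eta,\beta)<\omega$ such that
$$f_\beta(\xi)=f_\eta(\xi)+k(\eta,\beta)\quad\text{for all sufficiently large }\xi<\eta.\tag{5}$$
Moreover, $k(\eta,\beta)>0$ unless $\eta=\beta$ or $\eta$ is a limit point of $C_\beta$. To see this, use induction on $\beta$. In the two exceptional cases, $f_\beta\restriction\eta=f_\eta$. Otherwise $\beta'=\min(C_\beta\setminus\eta)$ satisfies $\eta\le\beta'<\beta$, and $f_\beta=1+f_{\beta'}$ on a final segment of $\eta$.

Let $B\subseteq\mathcal P(\lambda\times\omega)$ be generated by the sets
$$a_\beta=\{(\xi,n):\xi<\beta,\ n\ge f_\beta(\xi)\},\qquad0<\beta<\lambda.$$
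These form a free sequence: for $\Gamma$ below $\Gamma'$, use the point $(\max(\Gamma\cup\{0\}),n)$ with $n$ large.

For superatomicity, let $X_\eta=\eta\times\omega$ for $0<\eta\le\lambda$, and put
$$r_\eta(\beta)=\begin{cases}\omega&\text{if }\beta<\eta,\\ f_\beta(\xi)&\text{if }\beta\ge\eta=\xi+1,\\ k(\eta,\beta)&\text{if $\beta\ge\eta$ and $\eta$ is a limit.}\end{cases}$$
If $r_\eta(\beta)\le r_\eta(\beta')$, then $X_\eta\cap(a_{\beta'}\setminus a_\beta)\subseteq\eta'\times\omega$ for some $\eta'<\eta$. So Lemma 8 applies to the generators $-a_\beta$.

Suppose that $(c_\nu:\nu<\lambda)$ is a chain in $B$. By $(*)$, we may assume that each $c_\nu$ is covered by finitely many $a_\beta$. Choose $n$ such that
$$E=\Big\{\xi:(\xi,n)\in\bigcup_\nu c_\nu\Big\}$$
is unbounded in $\lambda$. If $\eta<\lambda$ is a limit point of $E$, then $(E\cap\eta)\times\{n\}$ is included in one $c_\nu$, and so is covered by finitely many $a_\beta$. By (5), $f_\eta(\xi)\le n$ for all sufficiently large $\xi\in E\cap\eta$. Let $m(\eta)\le n$ be the least such eventual bound.

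Let $m$ be least such that $\{\eta:m(\eta)=m\}$ is stationary. There is a club $D$ of limit points of $E$ on which $m(\zeta)\ge m$. By Fodor's lemma, there are $\gamma<\lambda$ and an unbounded set $S$ of limit ordinals such that $f_\eta(\xi)\le m$ whenever $\eta\in S$ and $\xi\in E\cap(\gamma,\eta)$.

If $\gamma<\zeta<\eta$ with $\zeta\in D$ and $\eta\in S$, then (5) gives
$$m\le m(\zeta)\le m-k(\zeta,\eta).$$
So $k(\zeta,\eta)=0$, and hence $C_\zeta=C_\eta\cap\zeta$. It follows that the sets $C_\zeta$, for $\zeta\in D$ above $\gamma$, end-extend one another. Their union is a thread, a contradiction. $\square$

*Proof of Theorem 2(c):* We combine Hechler's forcing for adding a long dominating sequence [H] with the usual forcing for a Kurepa tree.

A condition is a family $p=(f^p_\alpha:\alpha\in u_p)$, where $\emptyset\ne u_p\in[\lambda]^{<\mu}$ and the $f^p_\alpha$ are functions from one ordinal $\gamma_p<\mu$ into $\mu$. Writing $F_p=\{f_\alpha^p:\alpha\in u_p\}$, we require:

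$(\dagger)$ For every limit $\eta\le\gamma_p$ there is an ordinal-valued function $r$ on $F_p$ such that $r(f)\le r(g)$ implies $f(i)\le g(i)$ for all sufficiently large $i<\eta$.

A condition $p'$ extends $p$ if $u_{p'}\supseteq u_p$, $\gamma_{p'}\ge\gamma_p$, and the following hold:

1. $f^{p'}_\alpha\restriction\gamma_p=f^p_\alpha$ for all $\alpha\in u_p$;
2. $\{f\restriction\gamma_p:f\in F_{p'}\}=F_p$;
3. $f^{p'}_\alpha(i)<f^{p'}_\beta(i)$ whenever $\alpha<\beta$ are in $u_p$ and $\gamma_p\le i<\gamma_{p'}$.

The coordinatewise union of a decreasing sequence $(p_j)$ of length less than $\mu$ is a condition extending every $p_j$. Indeed, $(\dagger)$ is inherited at each $\eta\le\gamma_{p_j}$ by clause 2. If $\eta=\sup_j\gamma_{p_j}$ is not attained, clause 3 shows that $r(f_\alpha)=\alpha$ works at $\eta$.

Two conditions with the same $\gamma_p$ and the same $F_p$, agreeing on their common indices, have their union as a common extension. So the $\Delta$-system lemma and $\mu^{<\mu}=\mu$ give the $\mu^+$-chain condition. Thus the forcing preserves cofinalities and adds no sequences of ordinals of length less than $\mu$. It has size $\lambda=\lambda^\mu$, so it forces $2^\mu\le\lambda$.

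Any new index can be added to $u_p$ by copying an old function. The height $\gamma_p$ can be raised arbitrarily below $\mu$ by setting $f_\alpha(i)=\operatorname{otp}(u_p\cap\alpha)$ at all new $i$. So a generic filter yields functions $f_\alpha:\mu\to\mu$, $\alpha<\lambda$, such that $f_\beta$ eventually strictly dominates $f_\alpha$ whenever $\alpha<\beta$. In particular, $2^\mu=\lambda$.

Let $B\subseteq\mathcal P(\mu\times\mu)$ be generated by the sets $a_{f_\alpha}$. We apply Lemma 8 with $X_\eta=\eta\times\mu$ for $0<\eta\le\mu$. Put $r_{i+1}(\alpha)=f_\alpha(i)$ and $r_\mu(\alpha)=\alpha$. For limit $\eta<\mu$, take a condition $p$ in the generic filter with $\gamma_p\ge\eta$, take $r$ as in $(\dagger)$, and put $r_\eta(\alpha)=r(f_\alpha\restriction\gamma_p)$. This is defined by clause 2. Hence $B$ is superatomic.

By $(**)$ and $|B|=\lambda$, the tightness of $B$ is $\lambda$. Its depth is at most $\mu$, because it is an algebra of subsets of $\mu\times\mu$. If $\mu=\omega$, the depth is therefore $\mu$. If $\mu>\omega$, the depth is $\mu$ by Theorem 1(b), since $2^{<\mu}=\mu<\lambda$. $\square$
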